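\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{mth}{Main Theorem}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tih}{\tilde{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Robust exactness and rigidity for endomorphisms]{Robust exactness and rigidity for volume expanding endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on any closed manifold a volume expanding endomorphism with dense pre-orbits is $C^1$ robustly topologically exact, provided that it has an expanding set meeting every non-contractible loop. This removes the technical hypotheses from a theorem of Lizana and Pujals and proves their conjecture. The hypotheses force the manifold to be homeomorphic to an infranilmanifold and the map to be topologically isotopic to an expanding one. On the $n$-torus, if the linear part is irreducible, any expanding set of dimension $n-1$ is enough, and this bound is optimal for $n\geq3$. Density of pre-orbits cannot be weakened to topological mixing.
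\end{abstract}

\maketitle

\section{Introduction}

A basic problem in dynamics is to find the mechanisms that keep a system transitive after any small perturbation. A $C^1$ robustly transitive diffeomorphism has a dominated splitting \cite{BDP}, and so does a robustly transitive endomorphism with critical points \cite{LPPR}. Non-invertible local diffeomorphisms are the exception, and for them Lizana and Pujals \cite{LP} found a criterion that uses no splitting. They consider a volume expanding endomorphism $f$ of $\T^n$ for which every point has dense pre-orbit, and they assume the following, with distances measured on lifts.
\begin{enumerate}
\item[(LP1)] $f$ is expanding outside an open set $U_0$ of diameter less than $1$.
\item[(LP2)] There are a neighborhood $U_1$ of $\overline{U}_0$ and a number $\delta_0$, smaller than the distance between different lifts of $U_0$, such that each arc in $U_0^c$ of diameter greater than $\delta_0$ has a point $y$ with $f^k(y)\notin U_1$ for all $k\geq1$.
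\item[(LP3)] $f(U_1^c)\supset U_1^c$.
\end{enumerate}
Their conclusion is that all maps near $f$ have dense pre-orbits. They describe the diameter bound and (LP3) as technical, and they conjecture that the theorem holds on every manifold carrying an expanding map. They also ask whether these maps are isotopic to expanding ones, and whether this is so for all robustly transitive maps that robustly have no dominated splitting.

The criterion has since been applied to invariant measures \cite{LPV} and to flows \cite{ABMR}. The later criteria that we know of rely on other structure. Andersson and Ranter \cite{AR} prove robust exactness for partially hyperbolic maps of $\T^2$ with large Jacobian and integer expanding eigenvalues, and Andersson \cite{An1,An2} proves transitivity and stable ergodicity for classes of conservative maps.

We now fix the terminology. Throughout, $M$ is a closed connected manifold of dimension $n\geq2$, and $E^1(M)$ is the space of $C^1$ maps of $M$. The minimum norm of a linear isomorphism $L$ is $m\{L\}=\|L^{-1}\|^{-1}$.

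\begin{defi}
A map $f\in E^1(M)$ is \emph{volume expanding} if $|\det Df^q|>1$ everywhere for some $q\geq1$. A nonempty compact set $\Lambda$ is an \emph{expanding set} if $f(\Lambda)\subset\Lambda$ and $m\{Df^q\}>1$ on $\Lambda$ for some $q\geq1$.
\end{defi}

These notions do not depend on the metric, and they include those of \cite{LP}.

\begin{defi}
A map $f$ has \emph{dense pre-orbits} if $\bigcup_{k\geq1}f^{-k}(x)$ is dense for every $x$. It is \emph{exact} if for each nonempty open set $U$ there is $k$ with $f^k(U)=M$.
\end{defi}

Exactness implies both topological mixing and density of pre-orbits.

\begin{defi}
A compact set \emph{fills} $M$ if it meets every closed curve that is not null-homotopic in $M$.
\end{defi}

\begin{mth}
Let $f\in E^1(M)$ be volume expanding, with dense pre-orbits and with an expanding set that fills $M$. Then there are a $C^1$ neighborhood $\mathcal U$ of $f$ and $C>0$ such that every $g\in\mathcal U$ satisfies the same hypotheses and
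$$g^k(B(x,\rho))=M\qquad\text{for all } x\in M,\quad 0<\rho<\tfrac12,\quad k\geq C\log(1/\rho).$$
In particular, $f$ is $C^1$ robustly exact, hence robustly transitive.
\end{mth}

Conditions (LP1) and (LP2) produce a filling expanding set (Remark \ref{rLP}). So the Main Theorem contains the theorem of \cite{LP} and proves the conjecture made there. Neither (LP3) nor local maximality is needed, and the conclusion is stronger.

In Section \ref{srig} we determine where the hypotheses can hold. Theorem \ref{trig} says that $M$ is homeomorphic to an infranilmanifold, and that $f$ is topologically conjugate to arbitrarily $C^0$-small perturbations of an affine expanding map. This extends the classification of expanding maps by Shub, Franks and Gromov. It also answers the first question of \cite{LP} affirmatively, with isotopy understood in the topological sense. We make no claim about smooth isotopy.

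In Section \ref{sloc} we replace the global filling condition by a local one. By Theorem \ref{tloc}, if $M=\T^n$ and the linear part of $f$ is irreducible, then any expanding set of topological dimension at least $n-1$ suffices. On $\T^2$, one nontrivial continuum inside an expanding set is enough.

Section \ref{sex} contains the examples. They show that the Main Theorem applies to non-expanding maps on every manifold carrying an expanding map, that density of pre-orbits cannot be weakened to mixing even under (LP1)--(LP3), and that the bound $n-1$ is optimal for $n\geq3$. The last one answers the second question of \cite{LP} negatively. We do not know whether the bound $n-1$ is optimal when $n=2$.

\section{Proof of the Main Result}\label{smain}

We begin with the comparison with \cite{LP} and with some notation.

\begin{obs}\label{rLP}
Assume (LP1) and (LP2). The set $\Lambda=\bigcap_{k\geq0}f^{-k}(U_0^c)$ is expanding, and it meets every arc in $U_0^c$ of diameter greater than $\delta_0$. A non-contractible loop, run repeatedly, lifts to an unbounded path. This path either avoids all lifts of $U_0$ or passes from one lift to another. In both cases it contains an arc of diameter greater than $\delta_0$ lying over $U_0^c$. Hence $\Lambda$ fills. The same argument works on any manifold with torsion-free fundamental group, and so on any manifold carrying an expanding map.
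\end{obs}

Let $f$ be a local diffeomorphism with an expanding set $\Lambda$. Then $f$ is a covering map, and its lift $\tf$ to the universal cover $\tM$ is a diffeomorphism. We write $\tL$ for the full preimage of $\Lambda$ in $\tM$, and $V_t=\{x:\dist(x,\Lambda)\leq t\}$. Replacing the metric by a smooth approximation of $\sum_{j<q}\|Df^jv\|^2$, we fix $\lambda>1$ and $r>0$ such that
$$m\{Df\}>\lambda\ \text{ on } V_{3r}$$
and $\lambda r$ is smaller than the injectivity radius.

\subsection{Sketch of the Proof of the Main Theorem}
We follow the internal radius scheme of \cite{LP}: every open set should have an iterate containing a ball of definite size. Volume expansion makes an iterate of the open set contain a non-contractible loop, as observed on $\T^2$ in \cite{An1,AR}. The loop meets the continuation of $\Lambda$, and there small balls grow. To see that the continuation still fills, we use maps homotopic to the identity in place of a conjugacy. Finally, exactness of $f$ takes a ball of definite size onto $M$, and this property is $C^0$ stable.

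\subsection{Getting Exactness for $f$}

\begin{lema}\label{llift}
Let $g$ be a local diffeomorphism of $M$, or its lift, with $m\{Dg\}\geq\mu$ on $B(x,\rho)$. A path of length $\ell<\mu\rho$ starting at $g(x)$ lifts from $x$ to a path of length at most $\ell/\mu$. In particular, $g(B(x,\rho))\supset B(g(x),\mu\rho)$.
\end{lema}

\begin{proof}
As long as the lift stays in the ball, its length is at most $\ell/\mu<\rho$. So it never leaves the ball.
\end{proof}

Applying the lemma along an orbit, and using that $\tf$ is injective, we get for $x\in\tL$ and $y\in\tM$
\begin{equation}\label{eback}
\dist(\tf^kx,\tf^ky)<r\ \Longrightarrow\ \dist(\tf^jx,\tf^jy)<\lambda^{j-k}r\quad\text{for }0\leq j\leq k.
\end{equation}

\begin{lema}\label{lexact}
A local diffeomorphism with dense pre-orbits and an expanding set is exact.
\end{lema}

\begin{proof}
We first claim that, for every $q\geq1$, the only nonempty closed set $X$ with $f^{-q}(X)\subset X$ is $M$. We may take $X$ minimal, and then $f^{-q}(X)=X$. The family of closed sets $Y$ with $f^{-q}(Y)=Y$ is closed under intersections, and $Y\mapsto f^{-1}(Y)$ permutes it, preserving inclusion. Hence the sets $f^{-i}(X)$, $0\leq i<q$, are minimal nonempty members of the family, and any two are equal or disjoint. Their union is closed and backward invariant, so it is $M$. Since $M$ is connected, $X=M$.

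Let $x\in\Lambda$ be recurrent and let $B=B(x,\rho)$ with $\rho<r/2$. Choose $q$ with $\lambda^q\rho\geq r$ and $\dist(f^qx,x)<r/2$. By Lemma \ref{llift}, $f^q(B)\supset B(f^qx,r)\supset B$. By the claim, the complement of the increasing union $\bigcup_jf^{jq}(B)$ is empty. By compactness, $f^{jq}(B)=M$ for some $j$. Finally, any nonempty open set contains a preimage of $x$, so one of its iterates contains such a ball $B$.
\end{proof}

\subsection{Continuation of a Filling Set}

The recursion below is a localized form of the classical construction of the conjugacy between nearby expanding maps \cite{Sh}.

\begin{lema}\label{lcont}
Suppose that $\Lambda$ fills $M$. If $g:M\to M$ is continuous and $\dist(f,g)<(\lambda-1)r$, then $\Lambda_g=\bigcap_{k\geq0}g^{-k}(V_r)$ fills $M$.
\end{lema}

\begin{proof}
For $x\in V_{2r}$ and $w\in B(f(x),\lambda r)$, lift by $f$ the minimizing geodesic from $f(x)$ to $w$, starting at $x$. Call the endpoint $\beta(x,w)$. Then $\beta$ is continuous, $f(\beta(x,w))=w$, and $\dist(\beta(x,w),x)<r$ by Lemma \ref{llift}. Let $\chi:M\to[0,1]$ be continuous, equal to $1$ on $V_r$ and to $0$ outside $V_{3r/2}$. Put $H_0=\mathrm{id}$ and
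$$H_{k+1}(x)=\exp_x\big(\chi(x)\exp_x^{-1}\beta(x,H_k(g(x)))\big)\quad\text{for }x\in V_{2r},$$
with $H_{k+1}(x)=x$ elsewhere. If $H_k$ moves points less than $r$, then $\dist(H_k(gx),fx)<\lambda r$. So $H_{k+1}$ is defined and continuous, and it also moves points less than $r$. In particular, every $H_k$ is homotopic to the identity.

If $H_{k+1}(x)\in\Lambda$, then $x\in V_r$, and therefore $H_k(g(x))=f(H_{k+1}(x))\in\Lambda$. By induction, $H_k(x)\in\Lambda$ implies $x,g(x),\dots,g^k(x)\in V_r$.

Let $\gamma$ be a non-contractible loop. Then $H_k\circ\gamma$ is non-contractible, so it meets $\Lambda$. Thus $\gamma$ meets $\bigcap_{j\leq k}g^{-j}(V_r)$ for every $k$. By compactness it meets $\Lambda_g$.
\end{proof}

\subsection{Getting Non-contractible Loops}

\begin{lema}\label{lloop}
Suppose that $|\det Dg^k|\geq c\sigma^k$ for all $k$, with $c>0$ and $\sigma>1$. There is $C_1=C_1(M,c,\sigma)$ such that $g^k(B(x,\rho))$ contains a non-contractible loop whenever $\rho<1/2$ and $k\geq C_1\log(1/\rho)$.
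\end{lema}

\begin{proof}
A ball of radius $\rho$ in $\tM$ has volume at least a constant times $\rho^n$. For $k$ as stated, its image by the diffeomorphism $\tilde g^k$ is a connected open set of volume greater than that of $M$. So it contains two different points with the same projection. A path joining them projects to the required loop.
\end{proof}

\subsection{End of the Proof of the Main Theorem}

By Lemma \ref{lexact} and compactness, there is $l$ with $f^l(B(y,r/2))=M$ for all $y$. We claim that every $g$ which is $C^0$-close to $f$ satisfies
\begin{equation}\label{ecover}
g^l(B(y,r))=M\quad\text{for all }y\in M.
\end{equation}
Indeed, let $\psi(x)$ be the endpoint of the lift by $f^l$, starting at $x$, of the short geodesic from $f^l(x)$ to $g^l(x)$. Then $g^l=f^l\circ\psi$, the map $\psi$ is continuous, and it moves points less than $r/2$. Being homotopic to the identity, $\psi$ is onto. So $\psi(B(y,r))\supset B(y,r/2)$, which gives \eqref{ecover}.

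Choose $\mathcal U$ and constants $c>0$, $\sigma>1$, $\mu\in(0,1)$ so that every $g\in\mathcal U$ satisfies \eqref{ecover} and the hypotheses of Lemmas \ref{lcont} and \ref{lloop}, with $m\{Dg\}\geq\lambda$ on $V_{3r}$ and $m\{Dg\}\geq\mu$ everywhere. Then $\Lambda_g$ is an expanding set for $g$ that fills $M$.

Let $x\in M$ and $\rho<1/2$. By Lemma \ref{lloop}, there are $k_1=O(\log(1/\rho))$ and $y\in B(x,\rho/2)$ with $z=g^{k_1}(y)\in\Lambda_g$. By Lemma \ref{llift}, for every $k_2\geq0$,
$$g^{k_1+k_2}(B(x,\rho))\supset g^{k_2}\big(B(z,\mu^{k_1}\rho/2)\big)\supset B\big(g^{k_2}(z),\min\{r,\lambda^{k_2}\mu^{k_1}\rho/2\}\big).$$
The last radius equals $r$ for some $k_2=O(\log(1/\rho))$. By \eqref{ecover}, $g^k(B(x,\rho))=M$ for all $k\geq k_1+k_2+l$. The constants are uniform on $\mathcal U$. \qed

\begin{obs}\label{rC0}
The proof gives exactness for every volume expanding $g$ that is $C^0$-close to $f$ and has $m\{Dg\}\geq\lambda$ on $V_{3r}$. The derivatives of $f$ and $g$ need not be close.
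\end{obs}

\section{Filling Expanding Sets and Derived from Expanding Maps}\label{srig}

An \emph{infranilmanifold} is a closed manifold $\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group, $K\subset\Aut(G)$ is finite, and $\Gamma\subset G\rtimes K$ is discrete and torsion-free. Its \emph{affine} maps are those induced by elements of $G\rtimes\Aut(G)$. The next result does not require volume expansion.

\begin{teo}\label{trig}
Let $f\in E^1(M)$ be a local diffeomorphism with dense pre-orbits and with an expanding set that fills $M$. Then there are an infranilmanifold $N$, an affine expanding map $E$ of $N$, and a uniform limit of homeomorphisms $h:M\to N$ with $h\circ f=E\circ h$. Moreover:
\begin{enumerate}
\item $f$ is topologically conjugate to maps arbitrarily $C^0$-close to $E$;
\item $f$ is isotopic, through covering maps, to a topological conjugate of $E$;
\item if $M=\T^n$, all eigenvalues of the linear part of $f$ have modulus greater than $1$.
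\end{enumerate}
\end{teo}

If $\Lambda=M$, this is the classification of expanding maps \cite{Sh,Fr,Gr}, in the form of \cite{De1}. So we assume $\Lambda\neq M$, and we decrease $r$ so that $V_r\neq M$. The outline of the proof is the classical one, but here the inverse branches of $f$ need not contract. The substitute is that most of them miss $\Lambda$.

Let $d$ be the number of sheets of $f$. Since $f$ is exact, $d\geq2$. Let $\Gamma$ be the deck group of $\tM$, and define $\varphi$ by $\tf\circ\gamma=\varphi(\gamma)\circ\tf$. Then $\varphi$ is an injective endomorphism of $\Gamma$ whose image has index $d$. In particular, $\Gamma$ is infinite.

\subsection{Most Inverse Branches Avoid $\Lambda$}

The following lemma does not use that $\Lambda$ fills.

\begin{lema}\label{lcount}
There are $C_0,\varepsilon>0$ and $\theta\in(0,1)$ such that, for all $x\in M$:
\begin{enumerate}
\item[(a)] at most $C_0\theta^kd^k$ points $y\in f^{-k}(x)$ have $y,f(y),\dots,f^{k-1}(y)\in V_r$;
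\item[(b)] a path of length at most $L$, where $L\geq1$, has at most $C_0L\theta^kd^k$ lifts by $f^k$ that meet $\Lambda$;
\item[(c)] for $k$ large, at most $d^k/4$ points of $f^{-k}(x)$ lie in $V_\varepsilon$.
\end{enumerate}
\end{lema}

\begin{proof}
By exactness, $f^l(M\setminus V_r)=M$ for some $l$. So each point has at most $d^l-1$ preimages by $f^l$ in $V_r$. Iterating this bound gives (a), with $\theta^l=1-d^{-l}$.

For (b), cut the path into at most $L/r+1$ pieces of length less than $r$. Suppose that a lift meets $\Lambda$ over some piece, and let $y$ be its point over the initial point of that piece. By \eqref{eback}, $y$ is one of the points counted in (a). The piece and $y$ determine the lift, so (b) follows after increasing $C_0$.

For (c), choose $k_0$ with $C_0\theta^{k_0}\leq1/4$, and $\varepsilon$ with $f^j(V_\varepsilon)\subset V_r$ for $j<k_0$. Then apply (a), with $k_0$ in place of $k$, to each point of $f^{-(k-k_0)}(x)$.
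\end{proof}

\subsection{The Fundamental Group}

The averaging in the next proof is modeled on the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CS}.

\begin{lema}
The group $\Gamma$ is virtually nilpotent.
\end{lema}

\begin{proof}
Fix $x\in M$ and $L\geq1$. Let $\mathcal B$ be a family of pairwise non-homotopic loops based at $x$, of length at most $L$. Take the least $k\geq0$ with $C_0L\theta^k\leq1/2$. By Lemma \ref{lcount}(b), each loop in $\mathcal B$ has at least $d^k/2$ lifts by $f^k$ that avoid $\Lambda$. So there is $y\in f^{-k}(x)$ such that at least half of the loops lift from $y$ to paths avoiding $\Lambda$.

These paths have different endpoints. Otherwise two of them would form a closed curve in $M\setminus\Lambda$. That curve would be null-homotopic, and the two loops would be homotopic. Hence $\#\mathcal B\leq2d^k$, which is bounded by a polynomial in $L$. Thus $\Gamma$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gr}.
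\end{proof}

We use two algebraic facts; see \cite{De2} for both. First, if $F$ is the largest finite normal subgroup of $\Gamma$, then $\Gamma/F$ is a discrete cocompact subgroup of some $G\rtimes K$, with $G$ and $K$ as above, and it meets $G$ in a lattice. Second, every isomorphism between two such subgroups is conjugation by an element of $G\rtimes\Aut(G)$ \cite{LR}.

The group $F$ consists of the elements of finite order whose centralizer has finite index. So $\varphi(F)=F$, and $\varphi$ induces an isomorphism of $\Gamma/F$ onto a subgroup of finite index. We obtain an affine map $\alpha(z)=a\,\Phi(z)$ of $G$, with $\Phi\in\Aut(G)$, such that $\alpha\circ\gamma=\varphi(\gamma)\circ\alpha$ for all $\gamma\in\Gamma$.

Give $G$ a metric invariant under $G\rtimes K$. Since $G$ is contractible, there is a continuous $\Gamma$-equivariant map $u:\tM\to G$. The function $\dist(u\circ\tf,\alpha\circ u)$ is $\Gamma$-invariant, hence bounded.

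\begin{lema}
All eigenvalues of $D\Phi$ have modulus greater than $1$.
\end{lema}

\begin{proof}
These eigenvalues are products of eigenvalues of $\Phi$ on $G/[G,G]$, so it suffices to treat the latter. Suppose that one of them, $\zeta$, has $|\zeta|\leq1$. There is a nonzero continuous homomorphism $\omega:G\to\mathbb C$ with $\omega\circ\Phi=\zeta\omega$. Put $v=\omega\circ u$. Since $\omega$ is Lipschitz, $v\circ\tf-\zeta v$ is bounded. Hence, for every $D>0$, there is $C_D$ with
\begin{equation}\label{elin}
|v(\tf^kp)-v(\tf^kp')|\leq C_D(k+1)\quad\text{whenever }\dist(p,p')\leq D.
\end{equation}

The lattice of translations projects to a lattice of $G/[G,G]$, and this is not contained in a finite union of proper subspaces. So some $\gamma\in\Gamma$ acts as the translation by an element $b$ with $c:=\min_{\kappa\in K}|\omega(\kappa(b))|>0$. Fix $\tilde x\in\tM$. If $t\in\Gamma$ has linear part $\kappa$, then $v(t\gamma^j\tilde x)-v(t\tilde x)=j\,\omega(\kappa(b))$. Therefore
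\begin{equation}\label{elow}
|v(t\gamma^j\tilde x)-v(t\tilde x)|\geq cj\quad\text{for all }t\in\Gamma,\ j\geq1.
\end{equation}

Since $\Lambda$ fills, each component of $M\setminus\Lambda$ lifts homeomorphically to $\tM$. The closure of $M\setminus V_\varepsilon$ meets finitely many components, each in a compact set. So there is $D$ with the following property: a path in $M\setminus\Lambda$ with both ends outside $V_\varepsilon$ lifts to a path whose ends are at distance at most $D$.

Let $\ell\geq1$ bound the length of a path from $\tilde x$ to $\gamma\tilde x$. For $k$ large put $j=\lfloor\theta^{-k}/(4C_0\ell)\rfloor$, and consider the projection of this path run $j$ times. Among the $d^k$ lifts of this loop by $f^k$, at most a quarter meet $\Lambda$, at most a quarter start in $V_\varepsilon$, and at most a quarter end there (Lemma \ref{lcount}). Lift one of the others to $\tM$. Its ends $p,p'$ satisfy $\dist(p,p')\leq D$, $\tf^kp=t\tilde x$ and $\tf^kp'=t\gamma^j\tilde x$ for some $t\in\Gamma$. By \eqref{elin} and \eqref{elow}, $cj\leq C_D(k+1)$. This is false for $k$ large.
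\end{proof}

\subsection{The Semiconjugacy and its Fibers}

The Lipschitz constant of $\alpha^{-k}$ now decays exponentially. As in \cite{Fr}, the limit
$$\tih=\lim_{k\to\infty}\alpha^{-k}\circ u\circ\tf^k$$
is uniform. The map $\tih$ is continuous and equivariant, and $\tih\circ\tf=\alpha\circ\tih$. As both actions of $\Gamma$ are proper and cocompact, $\tih$ is a proper quasi-isometry. So its fibers have diameter at most some $D_0$.

A nonempty compact subset of a manifold is \emph{cell-like} if it is contractible in each of its neighborhoods. Such a set is connected. The next lemma uses only that $\alpha$ is expanding, and not that $\Lambda$ fills. Connectedness of the fibers on $\T^2$ is proved in \cite{AR}.

\begin{lema}\label{lfib}
Each fiber of $\tih$ meets $\tL$ in a finite set. If $\tM$ is contractible, each nonempty fiber is cell-like.
\end{lema}

\begin{proof}
Take finitely many points of $\tL$ in one fiber. By \eqref{eback}, their images by $\tf^k$ are $r$-separated for $k$ large. These images lie in a set of diameter at most $D_0$, so their number is uniformly bounded.

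If $\tM$ is contractible, cocompactness gives $R$ such that every fiber is contractible in its $R$-neighborhood. There is $R'$ such that $\tih$ maps the $R$-neighborhood of $\tih^{-1}(w)$ into $B(w,R')$, for all $w$. Let $U$ be a neighborhood of $X=\tih^{-1}(z)$. By properness, $U\supset\tih^{-1}(B(z,\rho))$ for some $\rho>0$. For $k$ large,
$$\tf^k(U)\supset\tih^{-1}\big(\alpha^kB(z,\rho)\big)\supset\tih^{-1}\big(B(\alpha^kz,R')\big).$$
So $\tf^k(X)=\tih^{-1}(\alpha^kz)$ is contractible in $\tf^k(U)$, and $X$ is contractible in $U$.
\end{proof}

\begin{lema}
The universal cover $\tM$ is contractible.
\end{lema}

\begin{proof}
Let $\nu=\dim G$. The set $\tM\setminus\tL$ has infinitely many components, so $\dim\tL\geq n-1$ \cite[Theorem IV.4 and its corollaries]{HW}. A closed map with zero-dimensional fibers does not lower dimension \cite[Theorem VI.7]{HW}. By Lemma \ref{lfib}, $\nu\geq n-1$.

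Fix a field $\mathbb F$. Let $z_0$ be the fixed point of $\alpha$, and let $P\subset\tM$ be a compact submanifold with boundary containing $\tih^{-1}(B(z_0,1))$. Every compact set is mapped into $P$ by $\tf^{-k}$ for $k$ large. Hence each finite-dimensional subspace of $H_*(\tM;\mathbb F)$ is carried by an automorphism into the image of $H_*(P;\mathbb F)$. It follows that $H_*(\tM;\mathbb F)$ is finite-dimensional.

Let $q$ be the largest degree with $W=H_q(\tM;\mathbb F)\neq0$. Let $\Gamma_0\subset\Gamma$ be a torsion-free subgroup of finite index acting on $G$ by translations. Then $\Gamma_0\backslash G$ is a closed orientable aspherical $\nu$-manifold. Consider the spectral sequence of the covering, with local coefficients in the dual $W^*$:
$$E^2_{i,j}=H_i\big(\Gamma_0;H_j(\tM;\mathbb F)\otimes W^*\big)\ \Longrightarrow\ H_{i+j}(\Gamma_0\backslash\tM;W^*).$$
It vanishes for $i>\nu$ and for $j>q$, so $E^2_{\nu,q}$ survives. By Poincar\'e duality this term is the space of invariants of $W\otimes W^*$, which contains the identity. Thus $\nu+q\leq n$, and $q\leq1$. Since $\tM$ is simply connected, $q=0$. So $\tM$ is acyclic over every field, hence over $\Z$, and it is contractible by the Hurewicz and Whitehead theorems.
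\end{proof}

\subsection{End of the Proof of Theorem \ref{trig}}

As $M$ is aspherical, $\Gamma$ is torsion-free. So $F$ is trivial, $N=\Gamma\backslash G$ is an infranilmanifold, and $\alpha$ and $\tih$ induce maps $E$ and $h$ with $h\circ f=E\circ h$. The map $h$ is a homotopy equivalence of closed manifolds, so $\dim N=n$ and $h$ is onto. Its fibers are cell-like by Lemma \ref{lfib}.

A surjection with cell-like fibers between closed $n$-manifolds is a uniform limit of homeomorphisms $h_j$. See \cite[\S25]{Da} for $n=2$, \cite{Ar} together with Perelman's solution of the Poincar\'e conjecture for $n=3$, \cite{Qu} for $n=4$, and \cite{Si} for $n\geq5$.

From $h\circ f=E\circ h$ we get $h_j\circ f\circ h_j^{-1}\to E$ uniformly, which is (1). As in the proof of \eqref{ecover}, $h_j\circ f\circ h_j^{-1}=E\circ\psi_j$ with $\psi_j\to\mathrm{id}$. For $j$ large, $\psi_j$ is a covering map homotopic to the identity, hence a homeomorphism. The homeomorphism group of $N$ is locally contractible \cite{EK}, so $\psi_j$ is isotopic to the identity for $j$ large. This gives (2). If $M=\T^n$, then $G=\R^n$ and $\Phi$ is the linear part of $f$, which gives (3). \qed

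\section{Expanding Sets of Codimension One}\label{sloc}

An integer matrix is \emph{irreducible} if its characteristic polynomial is irreducible over $\mathbb Q$. Such a matrix has no proper nonzero invariant rational subspace.

\begin{teo}\label{tloc}
Let $f\in E^1(\T^n)$ be a local diffeomorphism with dense pre-orbits and with an expanding set $\Lambda$ of topological dimension at least $n-1$. Then the linear part $A$ of $f$ is expanding. If $A$ is irreducible, then for some $j$ the expanding set $f^{-j}(\Lambda)$ fills $\T^n$. If in addition $f$ is volume expanding, the conclusion of the Main Theorem holds.
\end{teo}

As before we may assume $V_r\neq\T^n$, so that Lemma \ref{lcount} applies.

\subsection{The Linear Part is Expanding}

Let $E^u$ be the sum of the generalized eigenspaces of $A$ for eigenvalues of modulus greater than $1$. Let $P$ be the projection onto $E^u$ that commutes with $A$. Since $\tf-A$ is bounded, the limit $h=\lim_kA^{-k}P\tf^k$ defines a continuous map $\R^n\to E^u$. Moreover $h-P$ is bounded, $h\circ\tf=A\circ h$, and $h(x+p)=h(x)+Pp$ for $p\in\Z^n$.

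\begin{lema}\label{lnull}
Let $X\subset\tL$ be compact. Then $h(X)$ has measure zero in $E^u$, and the fibers of $h|_X$ are totally disconnected.
\end{lema}

\begin{proof}
Fix a finite set $S\subset\T^n$ whose open $r$-neighborhood is $\T^n$. If $w\in X$, then $\tf^k(w)$ is within $r$ of a lift $\tilde x$ of a point of $S$. By \eqref{eback}, $\tf^{-k}(\tilde x)$ is within $r$ of $X$, and it projects to a point counted in Lemma \ref{lcount}(a). So $\tf^k(X)$ is covered by $O(\theta^kd^k)$ balls of radius $r$. Hence $A^kh(X)=h(\tf^kX)$ has measure $O(\theta^kd^k)$. Since $|\det(A|_{E^u})|\geq|\det A|=d$, the measure of $h(X)$ is $O(\theta^k)$ for all $k$, and so it is zero.

Suppose that a fiber contains a nontrivial continuum $Y\subset X$. The diameter of $P\tf^k(Y)$ is bounded. The diameter of $(I-P)\tf^k(Y)$ grows at most polynomially, because the eigenvalues of $A$ on $\ker P$ have modulus at most $1$. On the other hand, $Y$ contains at least a constant times $\lambda^k$ points that are $\lambda^{-k}r$-separated. By \eqref{eback}, their images by $\tf^k$ are $r$-separated. This is impossible for $k$ large.
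\end{proof}

Choose $X$ with $\dim X\geq n-1$. A subset of $E^u$ with empty interior has dimension less than $\dim E^u$. So Lemma \ref{lnull} and \cite[Theorem VI.7]{HW} give
$$n-1\leq\dim X\leq\dim h(X)\leq\dim E^u-1.$$
Thus $A$ is expanding.

Now $h$ is the map $\tih$ of Section \ref{srig}, with $u=\mathrm{id}$ and $\alpha=A$. It is proper and onto, and Lemma \ref{lfib} applies to it. The set $\Sigma=h(\tL)$ is closed, $\Z^n$-periodic and of measure zero, and $A\Sigma\subset\Sigma$. The set $h^{-1}(\Sigma)\supset\tL$ projects to a proper closed forward invariant subset of $\T^n$. By exactness, it is nowhere dense.

\subsection{The Expanding Set Separates Locally}

We use two classical results. A closed subset of $\R^n$ with empty interior and dimension $n-1$ disconnects some connected open set \cite{Fl,Al}. A proper surjection between manifolds with cell-like fibers restricts to a homotopy equivalence over every open subset of the target \cite{La}.

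\begin{lema}\label{lsep}
There are a Euclidean ball $Z=B(z,2\rho)$ and a partition of $Z\setminus\Sigma$ into open sets $\Omega_0,\Omega_1$, with $z\in\overline{\Omega}_0\cap\overline{\Omega}_1$, such that every path in $h^{-1}(Z)$ from $h^{-1}(\Omega_0)$ to $h^{-1}(\Omega_1)$ meets $\tL$.
\end{lema}

\begin{proof}
Take a connected open set $B$ such that $B\setminus\tL$ is the disjoint union of nonempty open sets $B_0$ and $B_1$. Since $\tL$ is nowhere dense, there is $x\in B\cap\overline{B}_0\cap\overline{B}_1$. Put $z=h(x)$. As $h^{-1}(z)\cap\tL$ is finite, there is an open ball $B'\ni x$, with closure in $B$, such that $z\notin h(\tL\cap\partial B')$. Choose $Z$ disjoint from this compact set. Then $Y=h^{-1}(Z)$ is contractible, and $X=\tL\cap B'\cap Y$ is closed in $Y$.

The open sets $Y\setminus X$ and $Y\cap B'$ cover $Y$. On their intersection, the indicator function of $B_1$ is locally constant. Since $H^1(Y;\Z/2)=0$, the Mayer--Vietoris sequence writes this function as $s+s'$, where $s:Y\setminus X\to\Z/2$ and $s':Y\cap B'\to\Z/2$ are locally constant. As $s'$ is constant near $x$, the function $s$ takes both values on open sets arbitrarily close to $x$.

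For $w\in Z\setminus\Sigma$, the fiber $h^{-1}(w)$ is connected and avoids $\tL$. Put $w$ in $\Omega_i$ if $s=i$ on that fiber. These sets are open because $h$ is proper. Both accumulate at $z$ because $h^{-1}(\Sigma)$ is nowhere dense. Finally, $s$ is constant along any path in $Y\setminus\tL$.
\end{proof}

\subsection{End of the Proof of Theorem \ref{tloc}}

Suppose that $A$ is irreducible and that, for every $j$, some non-contractible loop avoids $f^{-j}(\Lambda)$. Run it repeatedly and lift it to an unbounded path $\gamma_j:[0,\infty)\to\R^n$. For $\delta>0$, stop $\gamma_j$ the first time that $h(\gamma_j(t))-h(\gamma_j(0))$ has norm $\delta$, and call this vector $v_{j,\delta}$. Let $v_\delta$ be a limit point of $v_{j,\delta}$ as $j\to\infty$.

\emph{Claim. If $i\geq0$ and $\|A^i\|\delta<\rho$, there is no $w\in B(z,\rho)$ such that one of the points $w$, $w+A^iv_\delta$ is in $\Omega_0$ and the other is in $\Omega_1$.}

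Suppose that there is such a point $w$. As $A$ is expanding, we can choose $p_j\in\Z^n$ with $A^ih(\gamma_j(0))+A^{i-j}p_j\to w$. Apply $\tf^j$ to the stopped path, translate it by $p_j$, and pull it back:
$$\sigma_j=\tf^{\,i-j}\circ(\tf^j\circ\gamma_j+p_j),\qquad h\circ\sigma_j=A^ih\circ\gamma_j+A^{i-j}p_j.$$
For suitable large $j$, the path $h\circ\sigma_j$ stays in $Z$ and joins $\Omega_0$ to $\Omega_1$. By Lemma \ref{lsep}, $\sigma_j$ meets $\tL$. Since $\tL$ is forward invariant and periodic, $\tf^j\circ\gamma_j$ meets $\tL$ as well. This contradiction proves the claim.

Let $S=\overline{\Omega}_0\cap\overline{\Omega}_1\cap B(z,\rho)$, so that $z\in S\subset\Sigma$. Let $v=A^iv_\delta$ be as in the claim. If $w\in S$ and $w+v\in B(z,\rho)$, then $w+v\in S$. Indeed, for $e\in\{0,1\}$ there are points $w'\in\Omega_e$ arbitrarily close to $w$ with $w'+v\notin\Sigma$, and the claim gives $w'+v\in\Omega_e$.

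Let $\xi$ be a limit point of the unit vectors $v_\delta/\delta$ as $\delta\to0$. Adding $A^iv_\delta$ about $t/\delta$ times and passing to the limit, we see that $w\in S$, $t\geq0$ and $w+tA^i\xi\in B(z,\rho)$ imply $w+tA^i\xi\in S$. Hence $\Sigma$ contains all points $z+\sum_{i<n}t_iA^i\xi$ with small $t_i\geq0$. So it contains an open disc of a translate of the invariant subspace $W=\operatorname{span}\{A^i\xi:0\leq i<n\}$.

Applying powers of $A$, we find arbitrarily large such discs in $\Sigma$. Being closed and periodic, $\Sigma$ contains a translate of the closure of $W+\Z^n$. The identity component of that closure is a nonzero invariant rational subspace, so it is $\R^n$. This contradicts the fact that $\Sigma$ has measure zero. \qed

\section{Examples}\label{sex}

\subsection{Example 1: Applying the Main Theorem}

Let $M$ carry an expanding map $E$. Passing to an iterate, assume that $m\{DE\}\geq4$ and $E(p)=p$. Let $U=B(p,\rho)$, with $4\rho$ smaller than the injectivity radius, and let $O_k=\bigcup_{j\leq k}E^{-j}(U)$.

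The components of the lift of $O_k$ have diameter at most $4\rho$. Indeed, if this holds for $k$, the components over $E^{-1}(O_k)$ have diameter at most $\rho$, and none of them meets two lifts of $U$. So a component over $O_{k+1}$ either is one of these or lies within $2\rho$ of a lift of $p$.

It follows that no $O_k$ contains a non-contractible loop. Hence $\Lambda=M\setminus\bigcup_kO_k$ is a filling expanding set, and $p\notin\Lambda$. Let $\psi$ be any volume preserving diffeomorphism supported in a small enough ball around $p$. By Lemma \ref{lcont} and Remark \ref{rC0}, the map $E\circ\psi$ satisfies the hypotheses of the Main Theorem. We can choose $\psi$ so that $p$ is a saddle.

\subsection{Example 2: Density of Pre-orbits Cannot be Weakened}

Here distances are measured in the maximum norm, which is the one used in \cite{LP} to define the internal diameter.

\begin{teo}
For every $n\geq2$ there is a smooth, volume expanding, topologically mixing endomorphism of $\T^n$ that satisfies \textup{(LP1)--(LP3)} and is a $C^\infty$ limit of non-transitive volume expanding endomorphisms satisfying \textup{(LP1)--(LP3)}.
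\end{teo}

\subsubsection{Construction}
Let $\ell=1/100$ and let $s$ be large. Take a smooth odd function $\tau$ on $\R$, with $\tau(t+1)=\tau(t)+5$ and $\tau'\geq3$, such that:
\begin{itemize}
\item $\tau(j/5)=j$ for $j\in\Z$, and $\tau(1/8)=1/2-\ell$;
\item $\tau(1/8+\ell/10)=1/2$ and $\tau(3/10)=3/2$;
\item $\tau'=s$ wherever $\tau$ is within $\ell/2$ of $1/2+\Z$ or within $\ell$ of $5/2$.
\end{itemize}
Let $f_0$ be the map of $\T^n$ induced by $\tau\times\dots\times\tau$, and let $U_0=(1/8,7/8)^n$. We also use coordinates $(x,y)\in\R^{n-1}\times\R$ centered at $c=(1/2,\dots,1/2)$. In them, on $Q=\{|x|,|y|\leq1/10\}$, the map $f_0$ is a product of copies of $\hat\tau(t)=\tau(1/2+t)-5/2$.

Choose a smooth odd function $\beta$ with $\beta'\geq1/2$, equal to $y-y^3$ for $|y|\leq2\ell$ and to $\hat\tau$ for $|y|\geq1/20$. Let $0\leq\chi(x)\leq1$ be smooth, equal to $1$ for $|x|\leq\ell$ and to $0$ for $|x|\geq1/20$. Define $f_1$ by replacing the last coordinate of $f_0$ on $Q$ with $(1-\chi(x))\hat\tau(y)+\chi(x)\beta(y)$. Its Jacobian is at least $3/2$.

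The preimages $w_1,\dots,w_{5^n-1}$ of $c$ by $f_0$, other than $c$, lie in $U_0\setminus Q$ and do not depend on $s$. Choose distinct points $z_j$ with $y=0$ and $0<|x|<\ell/2$. Let $\psi$ be a volume preserving diffeomorphism, compactly supported in the connected open set $U_0\setminus\{x=0,\ |y|\leq2\ell\}$, that is a translation near each $z_j$ and sends $z_j$ to $w_j$. To get $\psi$, move the points one at a time, using divergence-free vector fields that are constant near the moving point.

The map $\psi$ does not depend on $s$. For $s$ large, $f=f_1\circ\psi$ is volume expanding, equals $f_0$ outside $U_0$, and satisfies
\begin{equation}\label{emodel}
\begin{aligned}
f(x,y)&=(sx,\,y-y^3)&&\text{for }|x|\leq\ell/s,\ |y|\leq2\ell,\\
f(z_j+v)&=sv&&\text{for }|v|\leq\ell/(2s).
\end{aligned}
\end{equation}

\subsubsection{The Conditions (LP1)--(LP3)}
Let $\Lambda$ be the set of points at which one of the original coordinates vanishes. It is invariant and it fills. Take $\delta_0=1/5$ and $U_1=(1/16,15/16)^n$. The set $U_0$ has diameter $3/4$, and its lifts are at distance $1/4$. An arc in $U_0^c$ of diameter greater than $1/5$ has a point with a coordinate in $\frac15\Z$, and the image of that point is in $\Lambda\subset U_1^c$. Also $f(U_1^c)=f_0(U_1^c)\supset U_1^c$. These checks use only that $f=f_0$ outside $U_0$.

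\subsubsection{The Map is Mixing}
Let $U$ be open and nonempty. By Lemma \ref{lloop}, an iterate of $U$ contains a point whose $i$-th original coordinate $t_i$ vanishes, for some $i$. On the slab $\{|t_i|<1/8\}$ the map $f$ is a product of expanding circle maps, so a later iterate contains the whole slab. The slab contains the origin, and each slab is contained in its image. So all large iterates of $U$ contain all $n$ slabs. Hence all large iterates contain the image of their union, which is the complement of $D=\{|x|,|y|\leq\ell\}$.

By \eqref{emodel}, a point $(x,y)\in D$ has the preimage $(x/s,\beta^{-1}(y))$. If $y\neq0$, repeating this step leads out of $D$. So each point outside $D\cap\{y=0\}$ belongs to $f^k(U)$ for all large $k$. Thus $f$ is mixing.

\subsubsection{The Perturbations}
Replace $\beta$ by functions $\beta_\varepsilon\to\beta$ that equal $(1+\varepsilon)y-y^3$ near $0$ and $\beta$ for $|y|\geq\ell$. This gives volume expanding maps $f_\varepsilon\to f$ satisfying (LP1)--(LP3). Let $R=\{|x|\leq\ell/2,\ |y|\leq\eta\}$, with $\eta$ so small that $\beta_\varepsilon(\eta)>\eta$. The $5^n$ components of $f_\varepsilon^{-1}(R)$ are the boxes $z_j+s^{-1}R$ and the box $\{|x|\leq\ell/(2s),\ |y|\leq\beta_\varepsilon^{-1}(\eta)\}$. For $s$ large they all lie in $R$. So the complement of $R$ is forward invariant, and $f_\varepsilon$ is not transitive. \qed

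\subsection{Example 3: Theorem \ref{tloc} is Sharp}

\subsubsection{Irreducibility}
Let $\tau$ be a circle map of degree $3$ with $\tau'>1$, except at one fixed point where $\tau'=1$. Let $E$ be a linear expanding map of $\T^{n-1}$. The product $\tau\times E$ is exact and volume expanding. If $p$ is another fixed point of $\tau$, then $\{p\}\times\T^{n-1}$ is an expanding set of dimension $n-1$. A small perturbation of $\tau$ has a sink, and then the product is not transitive (compare \cite[Example 1]{AR}).

\subsubsection{The Dimension}
Let $n\geq3$, let $b>n$ be prime, and let $A(x)=(x_2,\dots,x_n,bx_1)$. The characteristic polynomial $t^n-b$ is irreducible, and $A^n=bI$. Choose a flat metric with orthogonal axes for which $A$ is a similarity of ratio $b^{1/n}$.

Let $C$ be the circle given by $x_i=(i-1)/(b-1)$ for $2\leq i\leq n$. These numbers are distinct, nonzero, and fixed by multiplication by $b$ modulo $1$. So $A^n(C)=C$, and since $n\geq3$ we have $A^j(C)\cap C=\emptyset$ for $0<j<n$. The set $\Lambda$ of points with at least two vanishing coordinates is invariant, has dimension $n-2$, and is disjoint from $C$.

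Take a tube $T$ around $C$ that is disjoint from $\Lambda$ and from $A^j(T)$ for $0<j<n$. Let $\psi$ be a diffeomorphism supported in $T$ that acts radially on the normal discs, by a function $\kappa$ with $\kappa(t)=t/b+t^3$ near $0$ and $\kappa'(t)>1/b$ for $t>0$. Put $f=A\circ\psi$. Then $\Lambda$ is an expanding set for $f$.

Among $n$ consecutive points of an orbit, at most one lies in $T$. Therefore $|\det Df^n|\geq b$ and $m\{Df^n\}\geq1$. The last inequality is strict outside the closed curves forming $\bigcup_{j<n}f^{-j}(C)$, and vectors tangent to those curves are expanded by $b$. So $\tf^{-n}$ strictly shortens every segment. By periodicity and compactness, its iterates shrink sets of bounded diameter uniformly to points. Hence $f$ is exact.

However, a small perturbation with $\kappa'(0)<1/b$ makes $C$ an attracting periodic circle. Thus $f$ is not robustly transitive, and $n-1$ cannot be replaced by $n-2$ in Theorem \ref{tloc}.

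\subsection{Example 4: No Splitting in a Non-expanding Homotopy Class}

The expanding set in Theorem \ref{trig} cannot be replaced by robust transitivity together with the absence of a splitting. We combine a deformation of a non-invertible Anosov map, as in \cite{Su}, with a crossing argument in the spirit of \cite{BV}.

Let $A=\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $2\pm\sqrt2$, and let $(u,s)$ be orthonormal coordinates along its unstable and stable directions. Let $\psi$ be supported in $B(0,\varepsilon)$ and rotate each circle centered at $0$, by the angle $\pi/2$ near $0$. Put $f=A\circ\psi$. Then $Df(0)$ has trace $0$ and determinant $2$. So every $g$ that is $C^1$-close to $f$ has a fixed point with non-real eigenvalues, and has no dominated splitting. Also $|\det Dg|>3/2$, $|\tilde g-A|\leq8\varepsilon$ and $|\tilde g^{-1}-A^{-1}|\leq3\varepsilon$. We show that $g$ is mixing if $\varepsilon$ is small.

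Let $U$ and $V$ be small discs, and lift $U$ to $\R^2$. The $s$-widths of its iterates satisfy $w_{k+1}\leq(2-\sqrt2)w_k+16\varepsilon$, so eventually $w_k<40\varepsilon$. Their areas tend to infinity, and so do their $u$-widths. Thus for large $k$ the lift of $g^k(U)$ contains a path running from end to end of a very long rectangle of $s$-width $40\varepsilon$.

Next, take a curve in $V$ tangent to the cone $\{|u|\leq|s|\}$, of $s$-width at most $50\varepsilon$. Its two preimages have diameter $O(\varepsilon)$, and their distance is bounded below independently of $\varepsilon$. So one of them avoids $B(0,\varepsilon)$. That one is tangent to the cone, and its $s$-width is at least $3/2$ times larger. Repeating this, we find in some $g^{-j}(V)$ a curve tangent to the cone with $s$-width at least $50\varepsilon$.

Long unstable segments of $A$ are uniformly dense in $\T^2$. So a lift of this curve crosses the long rectangle from side to side, and it meets the path. Hence $g^{k+j}(U)\cap V\neq\emptyset$ for all large $k$. The map $f$ is therefore robustly transitive and robustly has no dominated splitting, but it is not homotopic to an expanding map.

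\end{document}
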